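# Large-data regularity and uniqueness for multi-species Cahn–Hilliard–Darcy tumour growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frigeri, Lam, Rocca and Schimperna proved the existence of weak solutions to a multi-species Cahn–Hilliard–Darcy tumour model with singular potential. We prove that in three dimensions every weak solution is strong for all positive times, provided both mobilities are at least 1/60. This threshold is independent of the domain, the potential, the sources and the size of the initial data. For the logarithmic and obstacle potentials, regular data have a global strong solution that is unique among all weak solutions. In two dimensions, regularity and uniqueness hold for all mobilities and all finite-energy data. The proof applies to a class of systems containing the classical Cahn–Hilliard–Hele-Shaw system. A blow-up example shows that, in this class, some restriction on the coefficients is necessary in three dimensions.

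## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain. Let $\varphi=(\varphi_1,\varphi_2)$ be the volume fractions of proliferating and dead cells. The model of [FLRS] is

$$
\begin{aligned}
&\partial_t\varphi_i+\operatorname{div}(\varphi_iu)=M_i\Delta\mu_i+S_i,\qquad \mu=-\Delta\varphi+\nabla F(\varphi),\\
&u=-\nabla q-\varphi_1\nabla\mu_1-\varphi_2\nabla\mu_2,\qquad \operatorname{div}u=S_1+S_2,\qquad \Delta n=\varphi_1n,\\
&M_i\partial_{\mathbf n}\mu_i=\varphi_i\,u\cdot\mathbf n,\quad \partial_{\mathbf n}\varphi_i=0,\quad q=0,\quad n=1\quad\text{on }\partial\Omega .
\end{aligned}\tag{1.1}
$$

Let $\mathcal K=\{y_1,y_2\ge0,\ y_1+y_2\le1\}$. For (1.1) we assume the following.

* $M_1,M_2$ are positive constants.
* $F=F_0+F_1$, where $F_1\in C^{1,1}$ and $F_0$ is convex, lower semicontinuous, finite on $\operatorname{int}\mathcal K$ and $+\infty$ outside $\mathcal K$.
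* $S=\Sigma(n,\varphi)+\mathsf L\varphi$, where $\mathsf L$ is a matrix and $\Sigma$ is Lipschitz with values in a compact rectangle $\mathcal R$. There is a smooth compact set $\Delta_0\subset\operatorname{int}\mathcal K$ such that $\mathsf Ly+x$ points strictly into $\Delta_0$ for all $y\in\partial\Delta_0$ and $x\in\mathcal R$.
* $\varphi_0\in H^1$, $F_0(\varphi_0)\in L^1$, and the mean of $\varphi_0$ lies in $\operatorname{int}\Delta_0$.

### Previous results

The main theorem of [FLRS] gives a global weak solution under these hypotheses, together with differentiability and coercivity conditions on $F_0$. Knopf and Signori [KS] proved weak existence for related multiphase models. The best regularity and uniqueness results that I know are the following.

* For the one-species version of (1.1), with unit mobility and no nutrient, Giorgini, Lam, Rocca and Schimperna [GLRS] obtained unique global strong solutions for $d=2$ and local strong solutions for $d=3$. They list the multi-species case as open.
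* For the source-free Cahn–Hilliard–Hele-Shaw system, Giorgini, Grasselli and Wu [GGW] proved uniqueness and regularity of weak solutions for $d=2$. For $d=3$ they obtained global strong solutions near local energy minimizers. Giorgini [G] treated strong solutions with variable viscosity. He left open weak uniqueness for $d=2$ and weak–strong uniqueness for $d=3$.
* For the Cahn–Hilliard equation with nondegenerate variable mobility, Barrett and Blowey [BB] obtained local strong solutions for $d=3$. Conti, Galimberti, Gatti and Giorgini [CGGG] proved uniqueness and regularity of weak solutions for $d=2$.
* Grasselli, Ouyang and Wu [GOW] (November 2026) obtained large-data global strong solutions for $d=3$ after adding a Forchheimer drag $|u|^{r-2}u$, $r\ge3$, to Darcy's law. They record that the question is still open for the classical Cahn–Hilliard–Darcy system.

### The new result

Weak solutions are defined in Section 2 and include those of [FLRS]. Call a weak solution **strong** on a compact interval $I$ if $\mu,q\in L^\infty(I;H^1)$. We show in Proposition 7.1 that then

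$$
\varphi\in L^\infty(I;H^2\cap W^{1,\infty})\cap H^1(I;H^1),\qquad \mu,q\in L^4(I;H^2).\tag{1.2}
$$

In particular $u\in L^\infty(I;L^2)\cap L^4(I;H^1)$, and (1.1) holds almost everywhere.

A time $t\in(0,T]$ is **singular** if the solution is not strong on any neighbourhood of $t$ in $[0,T]$. A datum $\varphi_0$ is **regular** if it has a chemical potential in $H^1$. This is the class of data used in [GLRS].

**Theorem A.** *Under the hypotheses above, (1.1) has a global weak solution. Suppose that $d=2$, or that $d=3$ and*

$$
\min(M_1,M_2)>\frac1{30+8\sqrt{15}}=0.01639\ldots\tag{1.3}
$$

1. *Every weak solution is strong on $[\tau,T]$ for every $\tau>0$. The $L^\infty(\tau,T;H^1)$ bound for $(\mu,q)$ is independent of $T$. For regular data one may take $\tau=0$.*
2. *Let $F_0$ be the logarithmic potential, the obstacle potential, or any potential satisfying (U) below. Then $(\varphi,u,q,n)$ is unique among all weak solutions, for all data if $d=2$ and for regular data if $d=3$.*

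*For $d=3$ and arbitrary positive mobilities, the singular times of every weak solution form a relatively closed set of zero $\frac14$-dimensional Hausdorff measure. Under (U), weak–strong uniqueness also holds.*

I do not prove global regularity for (1.1) when (1.3) fails, or uniqueness in three dimensions for data that only have finite energy. The constant in (1.3) is not claimed to be optimal.

The proof compares two rates. If $t_0$ is singular, the dissipation on $(t_0-s,t_0)$ is at least $cs^{(d-2)/4}$ (Section 5). Semiconvexity of the energy forces it to be at most $Cs^\beta$, with an explicit $\beta>0$ (Section 6). Condition (1.3) allows $\beta>1/4$. Both estimates are proved directly for arbitrary weak solutions.

## 2. The general theorem

Let $\mathcal K\subset\mathbb R^N$ be compact and convex with nonempty interior. Set

$$H=L^2(\Omega;\mathbb R^N),\quad V=H^1(\Omega;\mathbb R^N),\quad \mathcal X=\{\phi\in H:\phi\in\mathcal K\text{ a.e.}\}.$$

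We write $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_*$ for the norms of $L^2$, $L^p$ and $V'$. A bar denotes the spatial mean.

Let $Q$ be one of $H^1_0(\Omega)$, $\{q\in H^1(\Omega):\bar q=0\}$ or $\{0\}$, and put $Z=V\times Q$. For an $\mathbb R^{N+1}$-valued $\zeta$, let $\hat\zeta$ denote its first $N$ components. Let $Z_0\subset Z$ be the subspace on which $\hat\zeta$ has mean zero. Poincaré's inequality holds on $Z_0$. We assume:

* **(H1)** $F=F_0+F_1$ is as in Section 1, for this $\mathcal K$.
* **(H2)** $\mathbb A$ is a $C^2$ map from $\mathcal K$ to the symmetric positive definite matrices of size $N+1$.
* **(H3)** $\mathcal S:\mathcal X\to L^2(\Omega;\mathbb R^{N+1})$ is Lipschitz for the $L^2$ norms, and hence bounded.

Define

$$a_\phi(z,\zeta)=\int_\Omega\mathbb A(\phi)\nabla z:\nabla\zeta,\qquad E(\phi)=\int_\Omega\tfrac12|\nabla\phi|^2+F(\phi),\qquad E_0(\phi)=E(\phi)-\int_\Omega F_1(\phi).$$

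We write $\mu\in\partial E(\phi)$ if $\phi\in H^2$, $\partial_{\mathbf n}\phi=0$ and

$$\mu=-\Delta\phi+\eta+\nabla F_1(\phi),\qquad \eta\in H,\quad \eta\in\partial F_0(\phi)\text{ a.e.}$$

By standard monotone operator theory [Br], this means that $\mu-\nabla F_1(\phi)$ lies in the convex subdifferential of $E_0$ in $H$. The graph of $\partial E$ is therefore strongly–weakly closed. A datum $\phi$ is regular if $\partial E(\phi)\cap V\neq\emptyset$.

A **weak solution** on $[0,T]$ is a pair

$$\varphi\in H^1(0,T;V')\cap L^\infty(0,T;V),\qquad z=(\mu,q)\in L^2(0,T;Z)$$

such that $E(\varphi(0))<\infty$, $\bar\varphi(t)\in\operatorname{int}\mathcal K$ for all $t$, and, for a.e. $t$,

$$
\mu\in\partial E(\varphi),\qquad \langle\partial_t\varphi,\hat\zeta\rangle+a_\varphi(z,\zeta)=(\mathcal S(\varphi),\zeta)\quad\forall\zeta\in Z.\tag{2.1}
$$

Unless stated otherwise, constants $c,C>0$ depend only on the structure, on $E(\varphi(0))$, and on a compact set $\mathcal K_0\subset\operatorname{int}\mathcal K$ containing all the means $\bar\varphi(t)$.

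Eliminating the pressure gives the quadratic form

$$B_\phi(\nu,\nu)=\min_{q\in Q}a_\phi\big((\nu,q),(\nu,q)\big)\asymp\|\nabla\nu\|^2 .$$

A set $\mathcal Y\subset\mathcal X$ has **contrast at most $\kappa$** if there is a Hilbert norm $[\,\cdot\,]$ on $V/\mathbb R^N$ with

$$[\nu]^2\le B_\phi(\nu,\nu)\le\kappa[\nu]^2\qquad(\phi\in\mathcal Y,\ \nu\in V).$$

The contrast of $\mathcal X$ is always finite.

For uniqueness we use either of the following hypotheses.

* **(U)** $\mathcal K$ is a simplex with barycentric coordinates $\lambda_0,\dots,\lambda_N$, and $F_0=\sum_i f_i(\lambda_i)$ on $\mathcal K$, with convex $f_i\in C([0,1])\cap C^2((0,1])$.
* **(U′)** The mean of $\hat{\mathcal S}(\phi)$ depends only on $\bar\phi$.

The logarithmic potential has $f_i(r)=r\log r$, and the obstacle potential has $f_i=0$.

**Theorem B.** *Assume (H1)–(H3).*

*(a) Let $E(\varphi_0)<\infty$ and $\bar\varphi_0\in\operatorname{int}\mathcal K$. A weak solution exists on $[0,T]$ whenever $T\sup_{\mathcal X}|\overline{\hat{\mathcal S}}|<\operatorname{dist}(\bar\varphi_0,\partial\mathcal K)$.*

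*(b) Let $d=2$, or let $d=3$ and let $\mathcal X$ have contrast at most $\kappa<\kappa_*:=31+8\sqrt{15}$. Then every weak solution satisfies $\|z\|_{L^\infty(\tau,T;Z)}\le C(\tau)$ for all $\tau>0$. If $\varphi_0$ is regular, the solution is strong on $[0,T]$.*

*(c) Let $d=3$, with arbitrary contrast. The singular times of a weak solution form a relatively closed $\mathcal H^{1/4}$-null set. If $\varphi_0$ is regular, the solution is strong near $t=0$.*

*(d) Assume (U) or (U′). Two weak solutions with the same datum have the same $\varphi$ and $\nabla z$ if $d=2$, or if $d=3$ and one of them is strong on $[0,T]$.*

The contrast hypothesis in (b) cannot be deleted.

**Theorem C.** *For $d=3$, $N=6$ and $Q=\{0\}$, there is a system satisfying (H1)–(H3) and (U), with smooth $\mathbb A$, that has a weak solution which is smooth on $\overline\Omega\times[0,T)$ and for which $\varphi(T)$ is discontinuous.*

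### Deduction of Theorem A

Take $Q=H_0^1(\Omega)$ and

$$a_\phi(z,z)=\sum_iM_i\|\nabla\mu_i\|^2+\Big\|\nabla q+\sum_i\phi_i\nabla\mu_i\Big\|^2,\qquad \mathcal S=(S_1,S_2,S_1+S_2).$$

Then (H2) holds. The nutrient $n[\phi]$ lies in $[0,1]$ by the maximum principle. Testing the difference of two nutrient equations gives $\|n[\phi]-n[\phi']\|_{H^1}\le C\|\phi-\phi'\|$, so (H3) holds. Equation (2.1) is the weak formulation of [FLRS] with $u$ eliminated.

The mean is a $C^1$ solution of $\bar\varphi'=\mathsf L\bar\varphi+\bar\Sigma$, with $\bar\Sigma\in\mathcal R$. By the inward-pointing condition it cannot reach $\partial\Delta_0$ a first time. We may therefore take $\mathcal K_0=\Delta_0$. Since the energy stays finite (Lemma 4.1), part (a) can be iterated with a fixed time step.

Choosing $q=0$ in the definition of $B_\phi$ and using Cauchy–Schwarz gives

$$\sum_iM_i\|\nabla\nu_i\|^2\le B_\phi(\nu,\nu)\le\Big(1+\max_{y\in\mathcal K}\sum_i\frac{y_i^2}{M_i}\Big)\sum_iM_i\|\nabla\nu_i\|^2 .$$

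So the contrast is at most $1+1/\min M_i$. This is less than $\kappa_*$ exactly when (1.3) holds. ∎

### The classical two-phase systems

Consider the Cahn–Hilliard–Hele-Shaw system

$$\upsilon(\varphi)u=-\nabla p+\mu\nabla\varphi,\qquad\operatorname{div}u=0,\qquad \partial_t\varphi+u\cdot\nabla\varphi=\operatorname{div}(M(\varphi)\nabla\mu),$$

with $u\cdot\mathbf n=\partial_{\mathbf n}\mu=0$, a singular potential on $\mathcal K=[-1,1]$, and positive $C^2$ functions $\upsilon,M$. It has the form (2.1) with $\mathcal S=0$, the pressure $q=p-\varphi\mu$ normalized to mean zero, and

$$a_\phi(z,z)=\int_\Omega M(\phi)|\nabla\mu|^2+\upsilon(\phi)^{-1}|\nabla q+\phi\nabla\mu|^2 .$$

Theorem B gives weak uniqueness for $d=2$ and weak–strong uniqueness for $d=3$, answering the two questions from [G]. For $d=3$ it gives a unique global strong solution for every regular datum with mean in $(-1,1)$, provided

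$$\max_{|y|\le1}\big(M(y)+y^2/\upsilon(y)\big)<\kappa_*\min M .$$

For unit coefficients this reads $2<61.98\ldots$. The model of [GLRS] also has contrast at most $2$. Taking $Q=\{0\}$ covers the three-dimensional Cahn–Hilliard equation with $\max M/\min M<\kappa_*$.

## 3. Stationary estimates

Convexity of $F_0$ and the inequality $\|v\|^2\le\|v\|_*\|v\|_V$ give, for $\mu\in\partial E(\phi)$ and $\phi'\in V\cap\mathcal X$,

$$
E(\phi')\ge E(\phi)+(\mu,\phi'-\phi)+\tfrac14\|\phi'-\phi\|_V^2-C\|\phi'-\phi\|_*^2 .\tag{3.1}
$$

**Lemma 3.1.** *If $\mu\in V\cap\partial E(\phi)$ and $\bar\phi\in\mathcal K_0$, then*

$$|\bar\mu|+E(\phi)+\|\phi\|_{H^2}+\|\nabla\phi\|_\infty+\|\nabla\phi\|_6^3\le C(1+\|\nabla\mu\|).$$

The cube on the $L^6$ norm makes that bound scale invariant, which is essential below.

*Proof.* We first use the usual argument for the mean (cf. [MZ]). Fix $r>0$ smaller than $\operatorname{dist}(\mathcal K_0,\partial\mathcal K)$. The subgradient inequality at the points of $\overline{B_r(\bar\phi)}$ gives

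$$r|\eta|+F_0(\phi)\le\eta\cdot(\phi-\bar\phi)+C.$$

Testing the equation with the bounded function $\phi-\bar\phi$ gives

$$\|\nabla\phi\|^2+(\eta,\phi-\bar\phi)\le C(1+\|\nabla\mu\|).$$

Since $F_0$ is bounded below, this bounds $\|\nabla\phi\|^2$, $E(\phi)$, $\|\eta\|_1$ and $|\bar\mu|$. Hence $g=\mu-\nabla F_1(\phi)+\phi$ satisfies $\|g\|_V\le C(1+\|\nabla\mu\|)$.

Let $F_\varepsilon$ be the Moreau–Yosida approximation of $F_0$, mollified at scale $\varepsilon^2$. It is smooth and convex, and mollification changes its gradient by at most $\varepsilon$. Take smooth $g_\varepsilon\to g$ in $V$, and let $\phi_\varepsilon$ be the smooth solution of

$$-\Delta\phi_\varepsilon+\phi_\varepsilon+\nabla F_\varepsilon(\phi_\varepsilon)=g_\varepsilon,\qquad\partial_{\mathbf n}\phi_\varepsilon=0 .$$

Test with $\phi_\varepsilon-y_0$, for a fixed $y_0\in\operatorname{int}\mathcal K$, and with $-\Delta\phi_\varepsilon$. This gives $\|\phi_\varepsilon\|_{H^2}\le C(1+\|g_\varepsilon\|)$. By maximal monotonicity, any weak limit solves the corresponding inclusion, whose unique solution is $\phi$. Thus $\phi_\varepsilon\to\phi$ weakly in $H^2$ and uniformly. In particular $\|\phi_\varepsilon\|_\infty\le C$ for small $\varepsilon$.

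Put $P=|\nabla\phi_\varepsilon|^2$. Differentiating the equation, and differentiating the boundary condition tangentially, we get

$$
-\tfrac12\Delta P+|\nabla^2\phi_\varepsilon|^2\le|\nabla g_\varepsilon|\sqrt P\quad\text{in }\Omega,\qquad \partial_{\mathbf n}P\le CP\quad\text{on }\partial\Omega.\tag{3.2}
$$

Multiply by $P$ and use the trace inequality $C\int_{\partial\Omega}P^2\le\frac12\|\nabla P\|^2+C'\|P\|^2$. This gives

$$\int P|\nabla^2\phi_\varepsilon|^2\le\|\nabla g_\varepsilon\|\Big(\int P^3\Big)^{1/2}+C\int P^2 .$$

On the other hand,

$$\int P^3=-\int\phi_\varepsilon\cdot\operatorname{div}(P^2\nabla\phi_\varepsilon)\le C\Big(\int P^3\Big)^{1/2}\Big(\int P|\nabla^2\phi_\varepsilon|^2\Big)^{1/2}.$$

Young's inequality now yields $\int P^3\le C(1+\|\nabla g_\varepsilon\|^2)$.

Finally, $w=\sqrt{1+P}$ satisfies $|\nabla w|\le|\nabla^2\phi_\varepsilon|$. So (3.2) implies $-\Delta w\le|\nabla g_\varepsilon|$ and $\partial_{\mathbf n}w\le Cw$. By comparison, $w\le W$, where

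$$-\Delta W+W=|\nabla g_\varepsilon|+w,\qquad \partial_{\mathbf n}W=Cw.$$

Moreover $\|W\|_\infty\le C\|W\|_{H^2}\le C(\|\nabla g_\varepsilon\|+\|w\|_{H^1})\le C(1+\|g_\varepsilon\|_V)$. Let $\varepsilon\to0$. ∎

**Lemma 3.2.** *Let $\mathbb B(x)$ be a Lipschitz, symmetric, uniformly positive definite matrix field. Let $p\in\{2,3\}$ and $f\in L^p$. If $\psi\in Z$ satisfies $\int\mathbb B\nabla\psi:\nabla\zeta=(f,\zeta)$ for all $\zeta\in Z$, then*

$$\|\nabla\psi\|_{W^{1,p}}\le C\big(\|f\|_p+\big\||\nabla\mathbb B||\nabla\psi|\big\|_p\big)<\infty.$$

*Here $C$ depends only on $\Omega$ and the eigenvalue bounds of $\mathbb B$.*

*Proof.* Let $g$ denote any function with $|g|\le C(|f|+|\nabla\mathbb B||\nabla\psi|)$. We treat $p=2$ first. This gives $\nabla\psi\in L^6$, after which the same argument applies with $p=3$.

If $Q$ is the mean-zero space, subtract the mean from the last component of $f$. All $H^1$ test functions are then allowed. Testing with $\mathbb B^{-1}\zeta$ gives $\int\nabla\psi:\nabla\zeta=(g,\zeta)$, and Neumann regularity for the Laplacian applies.

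Otherwise write $\psi=(\hat\psi,q)$ and $\mathbb B=\begin{pmatrix}A&b\\b^{T}&b_0\end{pmatrix}$. If $Q=H^1_0$, test with $\xi\,\mathbb B^{-1}e_{N+1}$, $\xi\in H^1_0$. This gives $-\Delta q=g$, and Dirichlet regularity bounds $q$ in $W^{2,p}$. If $Q=\{0\}$, then $q=0$. In both cases, testing with $(A^{-1}\nu,0)$ gives

$$\int(\nabla\hat\psi+A^{-1}b\otimes\nabla q):\nabla\nu=(g,\nu)\qquad\forall\nu\in V.$$

The field $A^{-1}b\otimes\nabla q$ already has the required $W^{1,p}$ bound. Regularity for the inhomogeneous Neumann problem finishes the proof. ∎

From now on set

$$\alpha=\frac{6-d}4,\qquad\omega=\frac2{6+d},\qquad\theta=\alpha\omega .$$

Note that $\frac\theta2+\frac{1-\theta}6=\omega$. We shall use

$$
\|v\|_\infty\le C\|v\|_*^{\theta}\|v\|_{W^{1,6}}^{1-\theta}.\tag{3.3}
$$

To prove this, average $v$ against a bump of mass one supported in a ball of radius $cr$ inside $\Omega\cap B_r(x)$. Morrey's inequality gives, for $r\le r_0(\Omega)$,

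$$|v(x)|\le Cr^{-1-d/2}\|v\|_*+Cr^{1-d/6}\|v\|_{W^{1,6}}.$$

Then take $r^{2+d/3}$ to be a small fixed multiple of $\|v\|_*/\|v\|_{W^{1,6}}$.

## 4. Energy, a two-time inequality, and existence

For a weak solution define

$$R_\phi(\zeta)=\tfrac12a_\phi(\zeta,\zeta)-(\mathcal S(\phi),\zeta)+C_0,\qquad G(t)=R_{\varphi(t)}(z(t)).$$

Lemma 3.1 gives $\|z\|_Z\le C(1+\|\nabla z\|)$. For $C_0$ large, Lemma 3.1 and (2.1) therefore give

$$
1\le G\asymp1+\|z\|_Z^2,\qquad\|\partial_t\varphi\|_*^2+\|\varphi\|_{W^{1,6}}^6\le CG .\tag{4.1}
$$

**Lemma 4.1.** *For every weak solution, $E(\varphi(t))$ is absolutely continuous on $[0,T]$, with derivative $\langle\partial_t\varphi,\mu\rangle$. Moreover $\|\varphi(t)\|_V\le C$, and $\int_IG\le C$ on every interval $I\subset[0,T]$ of length at most one.*

*Proof.* Put $g=\mu-\nabla F_1(\varphi)\in L^2(0,T;V)$. By Lemma 3.1, $E_0(\varphi)$ is integrable. For a.e. $t$,

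$$(g(t),\varphi(t+h)-\varphi(t))\le E_0(\varphi(t+h))-E_0(\varphi(t))\le(g(t+h),\varphi(t+h)-\varphi(t)).$$

Divide by $h$ and let $h\downarrow0$. It follows that $E_0(\varphi)$ agrees a.e. with an absolutely continuous function $\mathcal E$ satisfying $\mathcal E'=\langle\partial_t\varphi,g\rangle$.

For every $t_0$, lower semicontinuity gives $E_0(\varphi(t_0))\le\mathcal E(t_0)$. Conversely, for a.e. $t$,

$$\mathcal E(t)\le E_0(\varphi(t_0))+|t-t_0|^{1/2}\|g(t)\|_V\|\partial_t\varphi\|_{L^2(V')}.$$

The last term has essential lower limit zero as $t\to t_0$, because $g\in L^2(V)$. Hence $\mathcal E=E_0(\varphi)$ everywhere. The ordinary chain rule handles $F_1$.

Taking $\zeta=z$ in (2.1) and using Lemma 3.1, we obtain

$$E'=-a_\varphi(z,z)+(\mathcal S(\varphi),z)\le C-E-cG.$$

Since $E$ is bounded below, the stated bounds follow. ∎

Let $0\le t<t_0\le T$, with $s=t_0-t\le1$. Let $z^\circ=(\mu^\circ,q^\circ)\in Z$ be any element with $\mu^\circ\in\partial E(\varphi(t))$. Combining (3.1), Lemma 4.1 and (4.1) gives

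$$
\int_t^{t_0}\langle\partial_t\varphi(\sigma),\mu^\circ-\mu(\sigma)\rangle\,d\sigma+\tfrac14\|\varphi(t_0)-\varphi(t)\|_V^2\le Cs\int_t^{t_0}G.\tag{4.2}
$$

Expand the quadratic functional $R_{\varphi(\sigma)}$ about $z(\sigma)$ and use (2.1). The integrand in (4.2) equals

$$G(\sigma)-R_{\varphi(\sigma)}(z^\circ)+\tfrac12a_{\varphi(\sigma)}\big(z^\circ-z(\sigma),z^\circ-z(\sigma)\big).$$

Therefore

$$
\begin{aligned}
\int_t^{t_0}\big(G+c\|\nabla(z-z^\circ)\|^2\big)\,d\sigma&+\tfrac14\|\varphi(t_0)-\varphi(t)\|_V^2\\
&\le\int_t^{t_0}R_{\varphi(\sigma)}(z^\circ)\,d\sigma+Cs\int_t^{t_0}G .
\end{aligned}\tag{4.3}
$$

For a.e. $t$ we may take $z^\circ=z(t)$. In that case

$$
|R_{\varphi(\sigma)}(z(t))-G(t)|\le C\int_\Omega|\varphi(\sigma)-\varphi(t)|\,|\nabla z(t)|^2+C\|\varphi(\sigma)-\varphi(t)\|\,\|z(t)\|.\tag{4.4}
$$

**Proof of Theorem B(a).** Let $h=T/k$ and $\varphi^0=\varphi_0$. Given $\varphi^{j-1}\in\mathcal X$, let $y^j$ be the mean of $\varphi^{j-1}+h\hat{\mathcal S}(\varphi^{j-1})$. The next iterate will have mean $y^j$, so all these points lie in a fixed compact ball $\mathcal K_0\subset\operatorname{int}\mathcal K$.

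For $\phi\in H$ with mean $y^j$, Lax–Milgram gives a unique $z[\phi]\in Z_0$ with

$$h^{-1}(\phi-\varphi^{j-1},\hat\zeta)+a_{\varphi^{j-1}}(z[\phi],\zeta)=(\mathcal S(\varphi^{j-1}),\zeta)\qquad\forall\zeta\in Z.$$

By the direct method, $E(\phi)+\frac h2a_{\varphi^{j-1}}(z[\phi],z[\phi])$ has a minimizer $\varphi^j$ among such $\phi$.

The second term has derivative $-\hat z[\phi]$ in mean-zero directions. Hence $\varphi^j$ minimizes, at mean $y^j$, the convex functional

$$\phi\mapsto E_0(\phi)-(\hat z[\varphi^j]-\nabla F_1(\varphi^j),\phi).$$

The minimum value is a convex function of the prescribed mean and is finite near $y^j$. It thus has a subgradient $\ell\in\mathbb R^N$ at $y^j$. Then $z^j=z[\varphi^j]+(\ell,0)$ solves the discrete equation, and $\hat z^j\in\partial E(\varphi^j)$.

By (3.1) and Lemma 3.1, for small $h$,

$$E(\varphi^j)-E(\varphi^{j-1})\le(\hat z^j,\varphi^j-\varphi^{j-1})+C\|\varphi^j-\varphi^{j-1}\|_*^2\le h\big(C-c\|z^j\|_Z^2\big).$$

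So the piecewise affine interpolants of $\varphi^j$ are bounded in $L^\infty(V)\cap H^1(V')$. The piecewise constant interpolants of $z^j$ are bounded in $L^2(Z)$.

By Aubin–Lions, a subsequence of the former converges in $C([0,T];H)$. Since $\|\varphi^j-\varphi^{j-1}\|^2\le Ch^{1/2}$, both piecewise constant interpolants of $\varphi^j$ have the same limit. We pass to the limit using (H2), (H3) and the strong–weak closedness of the subdifferential in $L^2(0,T;H)$. ∎

## 5. A monotonicity formula

For $0<s\le\min(1,t_0)$ and $t_0\le T$, set

$$m(t_0,s)=\frac1s\int_{t_0-s}^{t_0}G .$$

**Proposition 5.1.** *There is a constant $C_1$ such that $s\mapsto m(t_0,s)^{-\omega}-C_1s^{\theta}$ is nonincreasing. Consequently there is $\varepsilon_0>0$ such that*

$$
s^\alpha m(t_0,s)<\varepsilon_0\tag{5.1}
$$

*implies $m(t_0,r)\le2m(t_0,s)$ for all $r\le s$. If in addition $t_0$ is a Lebesgue point of $G$, then $G(t_0)\le2m(t_0,s)$.*

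*Proof.* Write $m=m(t_0,s)$ and $t=t_0-s$, so that $sm'=G(t)-m$ for a.e. $s$. We claim that

$$
m-G(t)\le Cs^\theta m^{1+\omega}.\tag{5.2}
$$

This is trivial unless $G(t)\le m$. In that case (4.1) gives

$$\sup_{\sigma\in[t,t_0]}\|\varphi(\sigma)-\varphi(t)\|_*\le Cs\sqrt m,\qquad\frac1s\int_t^{t_0}\|\varphi(\sigma)-\varphi(t)\|_{W^{1,6}}^6\,d\sigma\le Cm.$$

By (3.3) and Jensen's inequality,

$$\frac1s\int_t^{t_0}\|\varphi(\sigma)-\varphi(t)\|_\infty\,d\sigma\le C(s\sqrt m)^\theta m^{(1-\theta)/6}=Cs^\theta m^\omega .$$

The right side of (4.4) is at most $CG(t)\|\varphi(\sigma)-\varphi(t)\|_\infty$. Dividing (4.3) by $s$ therefore gives

$$m\le G(t)+Cs^\theta m^{1+\omega}+Csm.$$

Since $s\le1\le m$, this proves (5.2).

It follows that $(m^{-\omega})'\le Cs^{\theta-1}$, which is the monotonicity. For $r\le s$ we obtain

$$m(t_0,r)^{-\omega}\ge m(t_0,s)^{-\omega}\big(1-C_1(s^\alpha m(t_0,s))^\omega\big).$$

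Choose $\varepsilon_0$ so that $C_1\varepsilon_0^\omega=1-2^{-\omega}$. ∎

**Corollary 5.2.** *If $t<T$ and $\varphi(t)$ is regular, then the solution is strong on $[t,t+s_0]$ for some $s_0>0$.*

*Proof.* Apply (4.3) with $z^\circ=(\mu^\circ,0)$, where $\mu^\circ\in V\cap\partial E(\varphi(t))$. Together with Lemma 4.1, it gives

$$m(t+s,s)\le C':=C(1+\|\mu^\circ\|_V^2).$$

For small $s$, condition (5.1) holds at $t_0=t+s$. Hence $G(t+s)\le2C'$ for a.e. small $s$. ∎

**Proof of Theorem B(c).** The singular set is relatively closed by definition. If (5.1) holds with $s<t_0$, it also holds at all nearby times, so $t_0$ is not singular. For $d=3$, every singular time therefore satisfies

$$\int_{t_0-s}^{t_0}G\ge\varepsilon_0s^{1/4}\qquad\text{for all small }s.$$

For any integrable $G$, the set of $t$ with $\limsup_{s\to0}s^{-1/4}\int_{t-s}^{t+s}|G|>0$ is $\mathcal H^{1/4}$-null [EG, §2.4.3]. The assertion about regular data is Corollary 5.2. ∎

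## 6. Decay of the dissipation

The next estimate is analogous, in the time variable, to the Morrey decay estimates of elliptic theory with exponent determined by the ellipticity ratio [PS]. Identity (6.3) is a weighted form of the classical fact that the identity minus the Hardy averaging operator is an $L^2$ isometry [BHS].

**Proposition 6.1.** *Let $0<\tau\le\min(1,t_0)$. Suppose that $\{\varphi(t):t_0-\tau\le t\le t_0\}$ has contrast at most $\kappa$. If $0<\beta<\frac{2\sqrt\kappa}{1+\kappa}$, then*

$$\int_{t_0-s}^{t_0}G\le C_{\beta,\kappa}\,(s/\tau)^\beta\qquad(0<s\le\tau).$$

*Proof.* Put $\gamma=\frac{1+\kappa}{2\sqrt\kappa}\ge1$, so that $\beta<1/\gamma$. Rescale the reference inner product so that $B_{\varphi(t)}(\nu,\nu')=[K(t)\nu,\nu']$, where $K(t)$ is self-adjoint and $\kappa^{-1/2}\le K(t)\le\kappa^{1/2}$. The spectral bounds give $1+K^2\le2\gamma K$.

Set $j=K\mu$ and $D=[j,\mu]$. These are measurable in $t$, because $B_\phi(\nu,\nu')$ depends continuously on $\phi\in\mathcal X$. We have

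$$
[\mu]^2+[j]^2\le2\gamma D.\tag{6.1}
$$

Testing (2.1) with $(0,q)$ gives $\|\nabla q\|\le C(1+\|\nabla\mu\|)$. Hence $G\asymp1+D$.

For $\nu\in V$, let $q_\nu$ be the minimizer in the definition of $B_{\varphi(t)}(\nu,\nu)$. Then $(\nu,q_\nu)$ is $a_{\varphi(t)}$-orthogonal to $\{0\}\times Q$. Testing (2.1) with this pair gives

$$\big|\langle\partial_t\varphi,\nu\rangle+[j,\nu]\big|\le C\|\nu\|_V .$$

Now regard $\mu,j,D$ as functions of the backward time $s=t_0-t$, and set

$$e(s)=\int_0^sD,\qquad w(s)=\int_0^sj .$$

Insert the preceding estimate in (4.2), with $\mu^\circ$ the chemical potential at time $t_0-s$. Use $\int G\le C$ and $C\|\mu\|_V\le\varepsilon D+C_\varepsilon$. For every $\varepsilon>0$ and a.e. $s\in(0,\tau)$ we obtain

$$
e(s)\le[\mu(s),w(s)]+\varepsilon\big(sD(s)+e(s)\big)+C_\varepsilon s.\tag{6.2}
$$

Fix $\delta>0$. Put $\rho=s+\delta$ and $\mathcal I=\int_0^\tau\rho^{-\beta}D\,ds<\infty$. Define $\tilde j=(1+\beta)w/\rho-j$. Direct differentiation shows that

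$$
\rho^{-\beta}[\tilde j]^2=\rho^{-\beta}[j]^2-(1+\beta)\frac d{ds}\big(\rho^{-\beta-1}[w]^2\big).\tag{6.3}
$$

Since $w(0)=0$, we get $\int_0^\tau\rho^{-\beta}[\tilde j]^2\le\int_0^\tau\rho^{-\beta}[j]^2$. With (6.1), this yields

$$(1+\beta)\int_0^\tau\rho^{-\beta-1}[\mu,w]=\mathcal I+\int_0^\tau\rho^{-\beta}[\mu,\tilde j]\le(1+\gamma)\mathcal I.$$

Integration by parts gives

$$\int_0^\tau\rho^{-\beta-1}e=\frac1\beta\big(\mathcal I-(\tau+\delta)^{-\beta}e(\tau)\big).$$

Multiply (6.2) by $(1+\beta)\rho^{-\beta-1}$ and integrate. Since $s\le\rho$, $\beta<1$ and $e(\tau)\le C$, we find

$$\Big(\frac1\beta-\gamma-\varepsilon\frac{(1+\beta)^2}\beta\Big)\mathcal I\le C_{\beta,\varepsilon}\,\tau^{-\beta}.$$

The bracket is positive for small $\varepsilon$. Letting $\delta\to0$ gives $\int_0^\tau s^{-\beta}D\,ds\le C\tau^{-\beta}$. Hence $e(s)\le C(s/\tau)^\beta$, and the claim follows from $G\asymp1+D$. ∎

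**Proof of Theorem B(b).** Choose $\beta$ with

$$1-\alpha=\frac{d-2}4<\beta<\frac{2\sqrt\kappa}{1+\kappa}.$$

For $d=2$ this is always possible. For $d=3$ and $\kappa\ge1$, it is possible exactly when $\sqrt\kappa<4+\sqrt{15}$, that is, when $\kappa<\kappa_*$.

Let $\tau\le1$. For every $t_0\in[\tau,T]$, Proposition 6.1 gives

$$s^\alpha m(t_0,s)\le C\tau^{-\beta}s^{\alpha-1+\beta}.$$

Thus (5.1) holds for some $s=s(\tau)$ independent of $t_0$ and $T$. Proposition 5.1 gives $G\le2\varepsilon_0s(\tau)^{-\alpha}$ a.e. on $[\tau,T]$. For regular data, combine this with Corollary 5.2. ∎

## 7. Regularity of strong solutions

**Proposition 7.1.** *If a weak solution is strong on $I=[t_1,t_2]$, then (1.2) holds.*

*Proof.* Here constants may depend on $I$ and on $\|G\|_{L^\infty(I)}$. By Lemma 3.1 and weak lower semicontinuity, $\varphi(t)$ is bounded in $H^2\cap W^{1,\infty}$ for all $t\in I$. Put $\delta_\sigma=\varphi(t+\sigma)-\varphi(t)$. By (4.1) and (3.3),

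$$\|\delta_\sigma\|_*\le C\sigma,\qquad\|\delta_\sigma\|_\infty\le C\sigma^\theta .$$

Fix a small $h>0$ and a time $t\in(t_1,t_2-h)$ at which (2.1) holds. Set

$$J=\int_0^h\|\nabla(z(t+\sigma)-z(t))\|^2d\sigma,\qquad\mathbb B=\frac1h\int_0^h\mathbb A(\varphi(t+\sigma))\,d\sigma .$$

Define $\tilde z\in Z_0$ by

$$\int\mathbb B\nabla\tilde z:\nabla\zeta=\frac1h\int_0^ha_{\varphi(t+\sigma)}(z(t+\sigma),\zeta)\,d\sigma\qquad\forall\zeta\in Z.$$

Then $\|\nabla\tilde z\|\le C$ and $\|\nabla(\tilde z-z(t))\|^2\le CJ/h$. By (2.1), the right side equals

$$\Big(\frac1h\int_0^h\mathcal S(\varphi(t+\sigma))\,d\sigma,\ \zeta\Big)-\frac1h(\delta_h,\hat\zeta).$$

Lemma 3.2 therefore gives

$$\|\nabla\tilde z\|_6\le C(1+\|\delta_h\|/h)\le C\big(1+(\|\delta_h\|_V/h)^{1/2}\big).$$

Consequently, for $\sigma\le h$,

$$
\begin{aligned}
\int|\delta_\sigma||\nabla z(t)|^2&\le2\|\delta_\sigma\|_3\|\nabla\tilde z\|\|\nabla\tilde z\|_6+Ch^{\theta-1}J\\
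&\le C\|\delta_\sigma\|_V\big(1+(\|\delta_h\|_V/h)^{1/2}\big)+Ch^{\theta-1}J.
\end{aligned}
$$

Insert this in (4.3) and (4.4), with $t_0=t+h$. For small $h$, the term $Ch^\theta J$ is absorbed by $cJ$. Young's inequality bounds the remaining error terms by

$$\frac1{8h}\int_0^h\|\delta_\sigma\|_V^2\,d\sigma+\frac18\|\delta_h\|_V^2+Ch^2 .$$

Hence

$$\|\delta_h\|_V^2\le\frac1h\int_0^h\|\delta_\sigma\|_V^2\,d\sigma+8\int_0^h\big(G(t)-G(t+\sigma)\big)d\sigma+Ch^2 .$$

Integrate over $t\in(t_1,t_2-h)$. The $G$ terms cancel except near the endpoints, where they contribute $O(h^2)$. Put

$$\Phi(h)=\int_{t_1}^{t_2-h}\|\varphi(t+h)-\varphi(t)\|_V^2\,dt,\qquad\Psi(h)=\frac1h\int_0^h\Phi .$$

We have shown that $h\Psi'=\Phi-\Psi\le Ch^2$. Continuity of translations in $L^2$ gives $\Psi(0+)=0$. Thus $\Psi\le Ch^2$, and then $\Phi\le Ch^2$. This proves $\varphi\in H^1(I;V)$.

Finally, Lemma 3.2 applied to (2.1) gives

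$$\|z\|_{H^2}^4\le C(1+\|\partial_t\varphi\|^4)\le C(1+\|\partial_t\varphi\|_V^2),$$

which is integrable on $I$. ∎

## 8. Uniqueness

We use a solution-dependent $H^{-1}$ norm, as in [BB, CGGG]. The sources cause an additional difficulty. Two solutions need not have the same mean, and the mean of the singular term $\eta$ has no evident Lipschitz dependence on $\varphi$. We deal with this by correcting the mean only in places and directions where the potential is smooth.

In this section, subscripts $1,2$ label two solutions.

**Proposition 8.1.** *Assume (U) or (U′). If two weak solutions have the same datum and $G_1,G_2\in L^{1/\alpha}(0,T)$, then $\varphi_1=\varphi_2$ on some interval $[0,t_1]$ with $t_1>0$.*

*Proof.* Put $v=\varphi_1-\varphi_2$ and $G=G_1+G_2$. Constants may depend on the two solutions.

**Step 1: uniform closeness.** By Hölder's inequality,

$$s^\alpha m_i(t_0,s)\le\Big(\int_{t_0-s}^{t_0}G_i^{1/\alpha}\Big)^\alpha,$$

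which tends to zero with $s$, uniformly in $t_0$. By Proposition 5.1, both solutions are strong on $[\tau,T]$ for every $\tau>0$.

Set $m=m_1(t,t)+m_2(t,t)$. For a.e. small $t$ we also have $G(t)\le2m$ and $\|v(t)\|_*\le Ct\sqrt m$. Thus (3.3) and (4.1) give

$$
\|v(t)\|_\infty\le C(t^\alpha m)^\omega\longrightarrow0\qquad(t\to0,\text{ outside a null set}).\tag{8.1}
$$

**Step 2: correcting the mean.** On a short interval $[0,t_1]$ we construct an $N\times N$ matrix field $\chi$ with $\bar\chi=\mathrm{Id}$ and

$$
\|\chi\|_\infty+\|\chi\|_{H^1}\le C,\qquad\|\partial_t\chi\|_*\le CG,\qquad|(\mu_1-\mu_2,\chi\bar v)|\le C|\bar v|\,\|v\|_V .\tag{8.2}
$$

Under (U′), the two means solve the same Lipschitz ODE. Then $\bar v=0$, and we take $\chi=\mathrm{Id}$.

Under (U), let $P_0,\dots,P_N$ be the vertices of $\mathcal K$ and put $e_{ik}=P_i-P_k$. Suppose that $\eta\in\partial F_0(y)$ and $\lambda_i(y),\lambda_k(y)>0$. Then $y$ can be varied within $\mathcal K$ in both directions $\pm e_{ik}$, so

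$$
\eta\cdot e_{ik}=f_i'(\lambda_i(y))-f_k'(\lambda_k(y)).\tag{8.3}
$$

Join $i$ to $k$ if $\lambda_i(\varphi_0)\lambda_k(\varphi_0)>0$ on a set of positive measure. This graph is connected. Otherwise, the sum of $\lambda_i(\varphi_0)$ over one component would be an $H^1$ function with values in $\{0,1\}$. It would then be constant, contradicting $\bar\varphi_0\in\operatorname{int}\mathcal K$. Hence the vectors $e_{ik}$ belonging to edges of the graph span $\mathbb R^N$.

Let $\vartheta\ge0$ be smooth and positive exactly on $(2\delta,\infty)$. Define

$$\Gamma(y)=\sum_{i<k}\vartheta(\lambda_i(y))\,\vartheta(\lambda_k(y))\,e_{ik}\otimes e_{ik}.$$

For small $\delta>0$, the mean of $\Gamma(\varphi_0)$ is positive definite. By continuity in $H$ and (8.1), we can choose $t_1$ so that on $[0,t_1]$ the mean of $\Gamma(\varphi_1)$ is uniformly positive definite and $|\lambda_i(\varphi_1)-\lambda_i(\varphi_2)|\le\delta$ a.e. for every $i$.

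Each $f_i'$ is Lipschitz on $[\delta,1]$. Thus (8.3) gives $|\Gamma(\varphi_1)(\eta_1-\eta_2)|\le C|v|$. Set

$$\chi=\Gamma(\varphi_1)\,\big(\overline{\Gamma(\varphi_1)}\big)^{-1}.$$

The first bound in (8.2) follows from $\|\varphi_1\|_V\le C$. The third follows by inserting

$$\mu_1-\mu_2=-\Delta v+\eta_1-\eta_2+\nabla F_1(\varphi_1)-\nabla F_1(\varphi_2)$$

and integrating by parts. The second follows from

$$\|\partial_t\Gamma(\varphi_1)\|_*\le C(1+\|\nabla\varphi_1\|_3)\|\partial_t\varphi_1\|_*\le CG.$$

**Step 3: the differential inequality.** The function $\tilde v=v-\chi\bar v$ has mean zero. Define $\psi\in Z_0$ by

$$a_{\varphi_1}(\psi,\zeta)=(\tilde v,\hat\zeta)\qquad\forall\zeta\in Z.$$

Put $X=\|v\|_*$, $\mathcal N=a_{\varphi_1}(\psi,\psi)$ and $Y=\mathcal N+|\bar v|^2$. Then $Y\asymp X^2$.

On $[\tau,t_1]$, Proposition 7.1 shows that $\tilde v$ and $\mathbb A(\varphi_1)$ lie in $H^1(\tau,t_1;L^2)$. The function $\psi$ is continuous in $H^1$ and, by Lemma 3.2, bounded in $H^2$. It is therefore continuous in $W^{1,4}$. The identity

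$$\mathcal N(t)-\mathcal N(s)=\big(\tilde v(t)-\tilde v(s),\hat\psi(t)+\hat\psi(s)\big)-\big(a_{\varphi_1(t)}-a_{\varphi_1(s)}\big)\big(\psi(t),\psi(s)\big)$$

shows that $\mathcal N$ is absolutely continuous there, with

$$\tfrac12\mathcal N'=\langle\partial_tv,\hat\psi\rangle-\langle\partial_t(\chi\bar v),\hat\psi\rangle-\tfrac12\int\partial_t\mathbb A(\varphi_1)\nabla\psi:\nabla\psi .$$

Subtracting the two equations (2.1) gives

$$\langle\partial_tv,\hat\psi\rangle=-(\mu_1-\mu_2,\tilde v)-\int(\mathbb A(\varphi_1)-\mathbb A(\varphi_2))\nabla z_2:\nabla\psi+(\mathcal S(\varphi_1)-\mathcal S(\varphi_2),\psi),$$

and also $|\bar v'|\le C\|v\|$. Monotonicity gives $(\mu_1-\mu_2,v)\ge\|\nabla v\|^2-C\|v\|^2$. We estimate the term containing $\partial_t\mathbb A(\varphi_1)$ by the duality between $V'$ and $V$. Using (8.2), (4.1) and $\|v\|^2\le X\|v\|_V$, we obtain

$$
\tfrac12Y'+\|v\|_V^2\le CX\|v\|_V+CGX^2+C\sqrt G\,\Theta,\tag{8.4}
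$$

where

$$\Theta=\|\nabla\psi\|_6\big(\|v\|_3+\|\nabla\psi\|_{W^{1,3}}+\|\nabla\varphi_1\|_6\|\nabla\psi\|_6\big).$$

**Step 4: estimating $\Theta$.** If $X=0$, then $\Theta=0$. Otherwise put $L=G^{1/(6-d)}\ge1$ and $\Lambda=L+(\|v\|_V/X)^{1/2}$. By (4.1) and the Gagliardo–Nirenberg inequality,

$$\|\nabla\varphi_1\|_6\le C\Lambda^{1-d/6},\qquad\|\tilde v\|\le C\Lambda X,\qquad\|v\|_3+\|\tilde v\|_3\le C\Lambda^{1+d/6}X.$$

Lemma 3.2 with $p=2$ gives

$$\|\nabla\psi\|_{H^1}\le C\Lambda X+C\|\nabla\varphi_1\|_6\|\nabla\psi\|_3\le C\Lambda X+C(\Lambda X)^{1-d/6}\|\nabla\psi\|_{H^1}^{d/6}.$$

Hence $\|\nabla\psi\|_{H^1}\le C\Lambda X$ and $\|\nabla\psi\|_6\le C\Lambda^{d/3}X$. Lemma 3.2 with $p=3$ then gives $\|\nabla\psi\|_{W^{1,3}}\le C\Lambda^{1+d/6}X$. By Young's inequality,

$$C\sqrt G\,\Theta\le CL^{3-d/2}\Lambda^{1+d/2}X^2\le\tfrac12\|v\|_V^2+CL^4X^2 .$$

Since $L^4=G^{1/\alpha}\ge G$, inequality (8.4) becomes $Y'\le CG^{1/\alpha}Y$, with $C$ independent of $\tau$. Apply Gronwall's lemma on $[\tau,t_1]$ and let $\tau\to0$. Since $Y(\tau)\to0$, we get $Y=0$. ∎

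**Proof of Theorem B(d).** Let $[0,t_*]$ be the maximal interval on which $\varphi_1=\varphi_2$, and suppose that $t_*<T$.

If $d=2$, then $1/\alpha=1$, so Proposition 8.1 applies from time $t_*$.

If $d=3$, approach $t_*$ through times at which the chemical potential of the strong solution is bounded in $V$. Closedness of $\partial E$ shows that $\varphi_1(t_*)$ is regular. By Corollary 5.2, both solutions are strong just after $t_*$, so Proposition 8.1 again applies.

In both cases we contradict maximality. Finally, (2.1) determines $\nabla z$ from $\varphi$. ∎

## 9. Blow-up for large contrast

We prove Theorem C. The strategy follows Mooney's for second-order parabolic systems [Mo]: construct a self-similar solution of a linear system, then add components to make its profile injective. Write $r=|y|$ and $\mathbf e=y/r$ for $y\in\mathbb R^3$.

**Step 1: the profile.** Let $f(r)=9r-5r^3$ on $[0,1]$. The function $\ell=-rf'/f$ satisfies $\ell(1)=3/2$ and $\ell'(1)>0$. Extend it smoothly to $[1,\infty)$ so that

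$$0<\ell\le\tfrac74,\qquad r\ell'\ge-\tfrac12,\qquad\ell=\frac4{1+r^4}\quad\text{for large }r.$$

To do so, let $\ell$ level off and later decrease slowly in $\log r$ until it meets the last curve.

Extend $f$ by solving $f'=-\ell f/r$. Then $f>0$ on $(0,\infty)$, $f'>0$ on $[0,r_*)$ and $f'<0$ on $(r_*,\infty)$, where $r_*=\sqrt{3/5}$. For large $r$, we have $f=f_\infty(1+r^{-4})$ with $f_\infty>0$.

Put $U=f(r)\mathbf e$. Then $-\Delta U=g(r)\mathbf e$, where $g=-f''-2f'/r+2f/r^2$. On $[0,1]$ we have $g=50r$. On $[1,\infty)$,

$$r^2g/f=r\ell'+(2-\ell)(1+\ell)\ge-\tfrac12+\tfrac{11}{16}>0 .$$

For large $r$, $g=f_\infty(2r^{-2}-10r^{-6})$.

**Step 2: a linear system.** Let $W(r)=\frac14\int_0^r\rho^3f'(\rho)\,d\rho$. It increases up to $r_*$ and then decreases. On $[0,1]$ it equals $(9r^4-10r^6)/16$, so $W(1)<0$. Rounding off the corner of $\max(W,0)$ gives a smooth $J\ge0$ with $J'\ge W'$, $J=W$ near $0$, and $J=0$ on a neighbourhood of $[1,\infty)$. For $\delta>0$ set

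$$a=\delta+\frac J{50r^2},\qquad b=\frac{\delta(r^2g')'+J'-W'}{2g},\qquad\mathbb B=a\,\mathbf e\otimes\mathbf e+b\,(\mathrm{Id}-\mathbf e\otimes\mathbf e).$$

We check that $\mathbb B$ is smooth, bounded and uniformly positive definite for small $\delta$.

* We have $a\ge\delta$ everywhere and $b\ge\delta$ on $[0,1]$.
* Near the origin, $\mathbb B=\delta\,\mathrm{Id}+\frac{9-10r^2}{800}\,y\otimes y$.
* For large $r$, $a=\delta$ and $b=\dfrac{1+\delta(4-300r^{-4})}{4-20r^{-4}}$.
* On the remaining compact part of $[1,\infty)$, we have $J=0$ and $W'<0$. Thus $b>0$ there if $\delta$ is small.

By construction $(r^2ag')'-2bg=W'$. Therefore

$$
-\operatorname{div}(\mathbb B\nabla\Delta U)=r^{-2}\big((r^2ag')'-2bg\big)\mathbf e=\tfrac14\,y\cdot\nabla U.\tag{9.1}
$$

**Step 3: coefficients depending on the solution.** Set

$$\Phi(y)=\big(U(y),U(y/2)\big)\in\mathbb R^6,\qquad\mathbb M(y)=\operatorname{diag}\big(\mathbb B(y),16\,\mathbb B(y/2)\big).$$

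The pair $(\Phi,\mathbb M)$ also satisfies (9.1). Compactify $\mathbb R^3$ to a closed ball, using $(\mathbf e,r^{-4})$ as coordinates near infinity. Both $\Phi$ and $\mathbb M$ extend smoothly to this ball.

The map $\Phi$ is an immersion. At the origin and at infinity this follows from the explicit formulas for $f$. Elsewhere $f>0$, and $f'(r)$ and $f'(r/2)$ do not vanish together.

It is also injective. It vanishes only at the origin, and elsewhere it determines $\mathbf e$. Suppose that $0<r<r'\le\infty$, $f(r)=f(r')$ and $f(r/2)=f(r'/2)$. Then $r<r_*<r'/2$, which gives the contradiction

$$f(r/2)<f(r)=f(r')\le f(r'/2).$$

Thus $\Phi$ embeds the closed ball. Local extensions and a partition of unity give a smooth, symmetric, uniformly positive definite matrix function $M$ on $\mathbb R^6$ with $M(\Phi)=\mathbb M$. By (9.1), the function $\Phi(x/(T-t)^{1/4})$ solves

$$\partial_t\varphi=-\operatorname{div}(M(\varphi)\nabla\Delta\varphi).$$

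**Step 4: localization.** Let $\Omega=B_2$, and take $\xi\in C_c^\infty(\Omega)$ with $\xi=1$ on $B_1$. Set

$$\varphi(x,t)=\xi(x)\,\Phi\big(x/(T-t)^{1/4}\big),\qquad\mu=-\Delta\varphi .$$

Let $\mathcal K$ be a simplex whose interior contains the closure of the range of $\varphi$. Let $F$ be its obstacle potential, and let $\mathbb A=\operatorname{diag}(M,1)$.

For small $T$, on $\{|x|\ge1/2\}$ the function $\varphi$ is smooth in $x$, and affine and nonconstant in $t$. This has two consequences. First, the residual

$$\varrho=\partial_t\varphi-\operatorname{div}(M(\varphi)\nabla\mu)$$

vanishes in $B_1$ and is smooth on $\overline\Omega\times[0,T]$. Second, there is a continuous affine functional $\mathsf t$ on $H$ with $\mathsf t(\varphi(t))=t$. Truncate $\mathsf t$ to $[0,T]$ and define $\mathcal S(\phi)=(\varrho(\cdot,\mathsf t(\phi)),0)$. Then (H3) and (2.1) hold.

Finally, $|\nabla^k\Phi|\le C_k(1+r)^{-k}$. Hence $\|\varphi(t)\|_V\le C$ and $\|\mu(t)\|_V^2\le C(T-t)^{-3/4}$. So $(\varphi,\mu)$ is a weak solution on $[0,T]$, and it is smooth for $t<T$. In $B_1$,

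$$\varphi(x,T)=f_\infty\Big(\frac x{|x|},\frac x{|x|}\Big),$$

which is discontinuous at the origin. ∎

This example has a matrix-valued mobility. It does not decide whether (1.1) itself can blow up when (1.3) fails.
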